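\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\DD}{\mathrm{DD}}
\newcommand{\oDD}{\overline{\mathrm{DD}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\title{Dense Patterns with Distinct Differences Are Rare -- Costas Arrays, Golomb Rulers, and Subexponential Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of dots in a grid has \emph{distinct differences} if no nonzero vector joins two different pairs of dots. We prove that such a pattern can be recovered from a very short description whenever its size is close to the Erd\H{o}s--Tur\'an bound. As a consequence, there are at most $\exp(O(n^{2/3}\log^{4/3}n))$ Costas arrays of order $n$; the best earlier bound was exponential in $n$. A similar bound holds for nearly extremal patterns of bounded diameter in the square and hexagonal grids.

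In one dimension we show that, for $t\geq N^{1/4+\varepsilon}$, only $2^{O(t)}$ maximal Golomb rulers in $\{1,\ldots,N\}$ have at least $\sqrt N-t$ dots. This is sharp once $t$ exceeds the known bound on gaps between primes, and it then determines the logarithm of the number of dense rulers asymptotically. The proofs give subexponential algorithms for both classical search problems. In particular, all optimal Golomb rulers with $k$ dots can be found in time $\exp(O(k^{0.525}\log k))$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{} \emph{distinct difference configuration} (DDC) is a set of dots in a grid in which each nonzero vector joins at most one ordered pair of dots. A one-dimensional DDC is a \emph{Golomb ruler}, or Sidon set, and a ruler is \emph{optimal} if no shorter one has as many dots. An $n\times n$ DDC with one dot in every row and column is a \emph{Costas array}.

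Erd\H{o}s and Tur\'an~\cite{ET} showed that a ruler in $[N]=\{1,\ldots,N\}$ has at most $\sqrt N+O(N^{1/4})$ dots (see~\cite{COT} for recent progress), and Singer's difference sets~\cite{Singer} attain the leading term. Blackburn, Etzion, Martin and Paterson~\cite{BEMP} studied planar DDCs of diameter $r$ under four distance measures. They proved upper bounds of the form $\gamma r+O(r^{2/3})$, met one of them by folding a ruler, and asked for constructions that meet the others. Etzion~\cite{Etz} extended the folding method to many more shapes.

Every known construction that meets one of these bounds comes from a finite field, and a basic question is how many other patterns can do as well. Eberhard and Manners~\cite{EM} conjecture that dense Sidon sets in abelian groups always arise from projective planes. The number $C(n)$ of Costas arrays of order $n$ has been studied since the work of Golomb and Taylor~\cite{GT}; see~\cite{Dra}. Warnke, Correll and Swanson~\cite{WCS} proved that $C(n)\leq e^{-\Omega(n)}n!$.

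More follows from work on counting Sidon sets. Using the method of Kleitman and Winston~\cite{KW}, Kohayakawa, Lee, R\"odl and Samotij~\cite{KLRS} showed that $[N]$ contains $2^{O(\sqrt N)}$ rulers. Lee's extension to grids~\cite{Lee} implies that $C(n)=2^{O(n)}$. Yang~\cite{Yang} recently proved that the number of rulers is $5^{(1/2+o(1))\sqrt N}$, matching a construction of Saxton and Thomason~\cite{ST}. We know of no earlier bound that saves a power in the exponent for the densest patterns.

The exact algorithms in use are exhaustive searches. Costas arrays have been enumerated up to order $29$, and the search for the optimal ruler with $28$ dots took more than eight years (see~\cite{COT}). Some related decision problems, in which the permitted positions are part of the input, are NP-complete~\cite{MP}.

We show that the densest patterns are subexponentially few, and that they can all be found in subexponential time. In the plane we prove that
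\[
C(n)\leq\exp\bigl(O(n^{2/3}\log^{4/3}n)\bigr),
\]
with a corresponding bound for each class of DDCs in~\cite{BEMP}. For rulers we reach the exponent $N^{1/4+\varepsilon}$. In both dimensions the exponent is essentially the error term of the Erd\H{o}s--Tur\'an bound. This is a natural limit, since a single pattern with $t$ dots to spare already has $\exp(\Omega(t))$ dense subsets.

If $a,b,c$ are dots and $c\notin\{a,b\}$, then $a+b-c$ is not a dot. Ruzsa~\cite{Ruz} used this to show that a random set of about $(N\log N)^{1/3}$ elements of a Singer set excludes almost every position. We show that a similar phenomenon holds in \emph{every} dense DDC, and we use it repeatedly. A small known part of the pattern predicts a larger part, and only the errors of the prediction are recorded. (Boyadzhiyska, Das and Szab\'o~\cite{BDS} count orthogonal Latin squares in a related way: each new square costs less than the one before.) In the plane, the main difficulty comes from empty positions that behave like dots. In one dimension, we get below the exponent $N^{1/3}$ by replacing independent samples with a chain of random Bohr sets.

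Section~\ref{sec:def} contains definitions and a form of the Erd\H{o}s--Tur\'an inequality. Sections~\ref{sec:plane} and~\ref{sec:line} prove the upper bounds in two dimensions and in one dimension. Section~\ref{sec:lower} gives lower bounds, and Section~\ref{sec:alg} gives the algorithms.

\section{Dense Configurations and Missing Differences}
\label{sec:def}

Throughout, $n$ is a sufficiently large real number and logarithms are natural. A \emph{blank} is a grid position that is not a dot. A nonzero vector is \emph{missing} if it is not the difference of two dots. We will use two facts constantly: a nonzero difference of dots determines the ordered pair, and a sum of two dots determines the unordered pair.

\subsection{The planar classes}

Fix $\kappa\geq1$. Implied constants in the plane may depend on $\kappa$.

\begin{definition}
For $0\leq t\leq n$, let $\cD(n,t)$ be the set of DDCs $A\subseteq\Z^2\cap[1,\kappa n]^2$ with $|A|\geq n-t$ such that, for every integer $u$ with $1\leq u\leq n$, at most $n^2+\kappa un$ of the $u\times u$ squares of grid points contain a dot.
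\end{definition}

Counting differences shows that $|A|=O(n)$. Every Costas array of order $n$ lies in $\cD(n,0)$, with $\kappa=3$.

Following~\cite{BEMP}, we write $\oDD(m,r)$ and $\DD(m,r)$ for a DDC with $m$ dots in the square grid whose Manhattan or Euclidean diameter, respectively, is at most $r$. The classes $\oDD^*(m,r)$ and $\DD^*(m,r)$ are their analogues in the hexagonal grid, which we identify linearly with $\Z^2$. For these four classes, in this order, put
\[
\gamma=\frac1{\sqrt2},\quad\frac{\sqrt\pi}2,\quad\frac{\sqrt3}2,\quad\Bigl(\frac{\pi}{2\sqrt3}\Bigr)^{1/2}.
\]
By~\cite[Secs.~III and~IV]{BEMP}, a set of grid points of diameter at most $r$ has at most $\gamma^2r^2+O(r)$ elements. The lower left corners of the $u\times u$ squares that contain a dot form a set of diameter at most $r+O(u)$. So, for a suitable absolute $\kappa$, every such configuration with $m\geq\gamma r-t$ has a translate in $\cD(\gamma r,t)$.

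\subsection{The Erd\H{o}s--Tur\'an inequality}

The next lemma is the argument of~\cite{ET}, with the two terms that are usually discarded kept on the left.

\begin{lemma}
\label{lem:ET}
Let $A\subseteq\Z^d$ be a DDC with $|A|\geq n-t$, where $0\leq t\leq n$. Let $Q$ be a box of $\mu n$ grid points, where $\mu\geq1$. Let $\cX$ be a set of at most $(1+\beta)n^2$ translates of $Q$ that includes all those containing a dot. Then
\begin{multline*}
\sum_{X\in\cX}(|A\cap X|-\mu)^2+\sum_{v\text{ missing}}|Q\cap(Q+v)|\\
\leq|Q|^2\Bigl(\frac{2t}n+\beta+\frac1\mu\Bigr).
\end{multline*}
\end{lemma}
\begin{IEEEproof}
Put $\rho(v)=|Q\cap(Q+v)|$, so that $\sum_{v\neq0}\rho(v)=|Q|^2-|Q|$. We have $\sum_X|A\cap X|=|A||Q|$. Since differences are distinct,
\[
\sum_X|A\cap X|^2=|A||Q|+|Q|^2-|Q|-\sum_{v\text{ missing}}\rho(v).
\]
Hence the left side in the lemma equals
\[
|Q|^2-|Q|-(2\mu-1)|A||Q|+|\cX|\mu^2.
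\]
Now substitute $|A|\geq n-t$ and $|\cX|\mu^2\leq(1+\beta)|Q|^2$.
\end{IEEEproof}

\section{Upper Bounds in Two Dimensions}
\label{sec:plane}

Fix $A\in\cD(n,t)$ and an integer $u$ with $n^{2/3}\leq u\leq n/2$. Put
\[
\mu=u^2/n\geq n^{1/3},\qquad f=t+u.
\]
We will show that a sparse random sample predicts $A$ with $O(f)$ errors.

\subsection{Cells, ghosts, and witnesses}

A vector is \emph{short} if both its coordinates are less than $u$ in absolute value. Given a tiling of the grid by a square lattice of $u\times u$ \emph{cells}, we call a cell \emph{regular} if it contains between $\mu/2$ and $3\mu/2$ dots.

\begin{lemma}
\label{lem:cells}
Only $O(\mu f)$ short vectors are missing. Moreover, there is a tiling in which all but $O(f)$ dots lie in regular cells.
\end{lemma}
\begin{IEEEproof}
Apply Lemma~\ref{lem:ET} to squares of side $2u$ and of side $u$. As $1/\mu\leq u/n$, the right side is $O(u^2\mu f)$ in both cases. For side $2u$, each missing short vector contributes at least $u^2$ to the left side, which proves the first claim.

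The squares of side $u$ are partitioned into $u^2$ tilings. In one of these, the sum of $(|A\cap X|-\mu)^2$ over the nonempty cells $X$ is $O(\mu f)$. An irregular cell satisfies $|A\cap X|\leq6(|A\cap X|-\mu)^2/\mu$, and the second claim follows.
\end{IEEEproof}

Fix such a tiling. A blank whose differences to nearby dots are mostly missing cannot be exposed by those dots. We deal with this by treating a few such blanks as if they were dots.

\vspace{2mm}
\noindent{\bf The Ghost Construction:}

Start with $Y=\emptyset$ and $U=A-A$. Go through the blanks of the regular cells in any order. When we reach a blank $x$ in a cell $X$, we check whether
\begin{enumerate}
\item $|Y\cap X|<\mu$, and
\item at least $\mu/4$ of the vectors $x-a$, for $a\in A\cap X$, lie outside $U$.
\end{enumerate}
If both hold, we add $x$ to $Y$ and add all the vectors $x-a$, for $a\in A\cap X$, to $U$.
\vspace{2mm}

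The elements of the final set $Y$ are \emph{ghosts}. A cell is \emph{good} if it is regular and contains fewer than $\mu$ ghosts. Note that no cell contains more than $2\mu$ ghosts.

\begin{definition}
Let $x$ be a position in a good cell. A \emph{witness} for $x$ is a triple $(a,b,c)$ with
\[
x-a=b-c\neq0,\qquad b\neq x,
\]
where $a$ is a dot in the cell of $x$, $c$ is a dot, and $b$ is either a dot or a ghost in the cell of $c$.
\end{definition}

\begin{lemma}
\label{lem:ghost}
The following statements hold.
\begin{enumerate}
\item There are $O(f)$ ghosts, and all but $O(f)$ dots lie in good cells.
\item The dots in good cells have $O(\mu f)$ witnesses in total.
\item All but $O(f)$ blanks in good cells have a set of at least $\mu/8$ witnesses in which no first entry is repeated, no second entry is repeated, and no third entry occurs more than $3\sqrt\mu$ times.
\end{enumerate}
\end{lemma}
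\begin{IEEEproof}
Each ghost puts at least $\mu/4$ new missing short vectors into $U$. So $|Y|=O(f)$, by Lemma~\ref{lem:cells}. At most $|Y|/\mu$ regular cells fail to be good, and these contain at most $3|Y|/2$ dots. This proves the first statement.

If $x$ is a dot and $(a,b,c)$ is a witness for it, then $b$ must be a ghost. There are at most $3\mu|Y|/2$ choices of $(b,c)$, and each determines $(x,a)$. This proves the second statement.

Now let $x\notin Y$ be a blank in a good cell. When $x$ was considered, at least $\mu/4$ dots $a$ of its cell had $x-a\in U$. Choose one witness $(a,b,c)$ for each such $a$. The second entries of these witnesses are distinct, because $a-c=x-b\neq0$ determines $a$.

It remains to control the third entries. For a cell $X$ and $\sigma\in\Z^2$, put
\[
P(X,\sigma)=\{y\in Y\cap X:\sigma-y\in A\},
\]
and call $(X,\sigma)$ \emph{heavy} if $|P(X,\sigma)|\geq2\sqrt\mu$. Fix $X$. Let $g=|Y\cap X|$, let $h$ be the number of heavy pairs $(X,\sigma)$, and let $I$ be the total size of their sets. Two different sets $P(X,\sigma)$ and $P(X,\sigma')$ share at most one element $y$, since $\sigma-\sigma'$ determines the two dots $\sigma-y$ and $\sigma'-y$. The Cauchy--Schwarz inequality therefore gives $I^2\leq g(I+h^2)$. As $h^2\leq I^2/(4\mu)$ and $g\leq2\mu$, we obtain $I\leq2g$.

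Call a witness $(a,b,c)$ for $x$ \emph{heavy} if $b$ is a ghost and $(X,x+c)$ is heavy, where $X$ is the cell of $c$. In this case $b\in P(X,x+c)$, and $(c,x+c,b)$ determines both $x$ and the witness. So there are at most $(3\mu/2)\cdot2|Y|$ heavy witnesses altogether, and at most $24|Y|$ positions have $\mu/8$ or more of them.

For any other blank $x\notin Y$ in a good cell, discard the heavy witnesses from those chosen above. At least $\mu/8$ remain. A given $c$ occurs in at most two of them with $b$ a dot, since $a+b=x+c$. It occurs in fewer than $2\sqrt\mu$ of them with $b$ a ghost. This proves the third statement.
\end{IEEEproof}

\subsection{Prediction from a sample}

Let $\Omega$ be a fixed box of $O(n^2)$ grid points containing every cell that meets $[1,\kappa n]^2$. Put
\[
p=(256\log n/\mu)^{1/3},
\]
which is less than $1$. Choose $V_1,V_2,V_3\subseteq\Omega$ by placing each point in each set independently with probability $p$, and let $V=V_1\cup V_2\cup V_3$.

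The \emph{score} of a position in a good cell is the number of its witnesses that lie in $V_1\times V_2\times V_3$. Let $T$ be the set of positions in good cells whose score is less than $8\log n$. Given $V_1,V_2,V_3$, the set $T$ can be computed from the tiling, the list of good cells, and the sets $A\cap V$ and $Y\cap V$.

\begin{lemma}
\label{lem:predict}
The expected size of the symmetric difference $A\triangle T$ is $O(f)$.
\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{lem:ghost}, the expected total score of the dots in good cells is $O(p^3\mu f)=O(f\log n)$. So the expected size of $A\setminus T$ is $O(f)$.

Next take a blank with a set of witnesses as in the third part of Lemma~\ref{lem:ghost}. The number of these witnesses with $c\in V_3$ is a sum of independent variables in $[0,3\sqrt\mu]$, with mean at least $p\mu/8$. By the Chernoff bound, it is less than $p\mu/16$ with probability at most $\exp(-p\sqrt\mu/192)$. This is at most $n^{-2}$, since $p\sqrt\mu\geq n^{1/18}$.

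Condition on a set $V_3$ for which the number is at least $p\mu/16$. The remaining witnesses satisfy $(a,b)\in V_1\times V_2$ independently, each with probability $p^2$. The expected number that do so is at least $p^3\mu/16=16\log n$. Hence the score is below $8\log n$ with probability at most $n^{-2}$. As there are $O(n^2)$ blanks in $\Omega$, the expected size of $T\setminus A$ is $O(f)$.
\end{IEEEproof}

\subsection{The number of configurations}

\begin{theorem}
\label{thm:plane}
For $0\leq t\leq n$,
\[
|\cD(n,t)|\leq\exp\bigl(O(t\log n+n^{2/3}\log^{4/3}n)\bigr).
\]
\end{theorem}
\begin{IEEEproof}
Let $u_0>u_1>\cdots>u_J$ be the powers of two in $[n^{2/3},n/2]$. Given $A\in\cD(n,t)$, carry out the construction above for each $u_j$, using independent samples. Write $p_j$, $V^{(j)}$, $Y_j$ and $T_j$ for the resulting objects, and put $T_{-1}=\emptyset$. The distribution of the samples does not depend on $A$.

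The \emph{description} of $A$ lists, for each $j$,
\begin{enumerate}
\item the position of the tiling, and its good cells;
\item the set $Y_j\cap V^{(j)}$;
\item the set $(A\triangle T_{j-1})\cap V^{(j)}$.
\end{enumerate}
It ends with the set $A\triangle T_J$. Once the samples are known, the description determines $A$. Indeed, $T_{j-1}$ and the third list give $A\cap V^{(j)}$, and together with the first two lists this gives $T_j$. Finally, $T_J$ and the last list give $A$.

At stage $j$ there are $O(n^2/u_j^2)$ good cells. The set $A\triangle T_{j-1}$ is independent of $V^{(j)}$ and has expected size $O(t+u_j)$. This follows from Lemma~\ref{lem:predict} when $j\geq1$, and from $|A|=O(n)$ when $j=0$. So stage $j$ has
\[
O\bigl(n^2/u_j^2+p_j(t+u_j)\bigr)
\]
entries in expectation, where $p_j=(256\,n\log n)^{1/3}u_j^{-2/3}$. The last list has $O(t+n^{2/3})$ entries in expectation. Summing the geometric series, we find that the expected number of entries is at most
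\[
E=O(t+n^{2/3}\log^{1/3}n),
\]
uniformly in $A$.

By Markov's inequality, each $A$ has a description with at most $2E$ entries with probability at least $1/2$. So for some fixed choice of the samples, at least half of the members of $\cD(n,t)$ have such a description. Each entry occupies $O(\log n)$ bits, and the theorem follows.
\end{IEEEproof}

The remarks in Section~\ref{sec:def} now give two corollaries.

\begin{corollary}
\label{cor:costas}
The number of Costas arrays of order $n$ is at most $\exp(O(n^{2/3}\log^{4/3}n))$.
\end{corollary}

\begin{corollary}
\label{cor:classes}
Let $0\leq t\leq\gamma r$. In each of the classes $\oDD$, $\DD$, $\oDD^*$ and $\DD^*$, the number of configurations of diameter at most $r$ with at least $\gamma r-t$ dots is, up to translation, at most $\exp(O(t\log r+r^{2/3}\log^{4/3}r))$.
\end{corollary}

\section{Upper Bounds for Golomb Rulers}
\label{sec:line}

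From now on $n=\sqrt N$. We fix a ruler $A\subseteq[N]$ with $|A|\geq n-t$, where $\sqrt n\leq t\leq c_0n$ and $c_0$ is a small absolute constant chosen in Lemma~\ref{lem:poor}. Blanks are now the elements of $[N]\setminus A$.

Ghosts are not needed in one dimension. In this section a \emph{witness} for a blank $x$ is any triple of dots $(a,b,c)$ with $x=a+b-c$. A subset $A'\subseteq A$ \emph{excludes} a position $x$ if $x=a+b-c$ for some $a,b,c\in A'$ with $c\notin\{a,b\}$. No dot is ever excluded, and a blank is excluded exactly when one of its witnesses has all its entries in $A'$.

\subsection{Almost every blank has many witnesses}

The second part of the next lemma is a weak form of known results on the distribution of dense rulers; see~\cite{Cil,COT}.

\begin{lemma}
\label{lem:local}
Let $\ell\geq200tn$ be an integer. At most $32\ell^2/N$ integers in $[-\ell,\ell]$ are missing, and any $\ell$ consecutive positions in $[N]$ contain at least $\ell/(4n)$ dots.
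\end{lemma}
\begin{IEEEproof}
Apply Lemma~\ref{lem:ET} to all intervals of length $u\geq tn$ that meet $[N]$, with $\beta=u/N$ and $\mu=u/n$. Since $t\geq\sqrt n$, the right side is at most $4u^3/N$. Taking $u=2\ell$ proves the first claim.

For the second, take $u=\lfloor\ell/100\rfloor$. At least $\ell/2$ intervals of length $u$ lie inside the given block of positions. If the block had fewer than $\ell/(4n)$ dots, these intervals would contain fewer than $\mu/2$ dots on average. By convexity they would contribute at least $\ell u^2/(8N)>4u^3/N$ to the left side, a contradiction.
\end{IEEEproof}

\begin{lemma}
\label{lem:poor}
There are absolute constants $c_0,c_1>0$ with the following property. If $g$ is an integer with $t\leq g\leq2c_0n$, then all but $O(g)$ blanks $x$ have at least $g$ witnesses $(a,b,c)$ with $|x-a|\leq c_1gn$.
\end{lemma}
\begin{IEEEproof}
Put $J=2^{15}$ and $\ell_i=2^i\lceil200gn\rceil$ for $0\leq i\leq J$. Choose $c_0$ so that $\ell_J\leq N/4$, and $c_1$ so that $\ell_J\leq c_1gn$. Let $Z$ be the set of blanks $x$ with fewer than $g$ witnesses satisfying $|x-a|\leq\ell_J$. Suppose, for a contradiction, that $|Z|\geq1024\,\ell_J/n$.

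For an integer $v$, let $\phi(v)$ be the number of $x\in Z$ with $x-v\in A$. Two distinct blanks $x,x'$ are both counted for at most one $v$, because $x-x'$ determines the dots $x-v$ and $x'-v$. Hence
\begin{equation}
\label{eq:pairs}
\sum_v\phi(v)(\phi(v)-1)\leq|Z|^2.
\end{equation}

For $1\leq i\leq J$, let $M_i$ be the set of missing $v$ with $\ell_{i-1}<|v|\leq\ell_i$. Take $x\in Z$. Applying Lemma~\ref{lem:local} on a suitable side of $x$, we find at least $\ell_i/(8n)\geq50g$ dots $a$ with $\ell_{i-1}<|x-a|\leq\ell_i$. Each of these gives a witness unless $x-a$ is missing. Therefore
\[
\sum_{v\in M_i}\phi(v)\geq\frac{|Z|\ell_i}{16n}\geq\frac{64\ell_i^2}N.
\]
Since $|M_i|\leq32\ell_i^2/N$, the Cauchy--Schwarz inequality gives
\[
\sum_{v\in M_i}\phi(v)(\phi(v)-1)\geq\frac{(|Z|\ell_i/(16n))^2}{64\ell_i^2/N}=\frac{|Z|^2}{2^{14}}.
\]
The $J$ sets $M_i$ are disjoint, so this contradicts~\eqref{eq:pairs}. Hence $|Z|=O(g)$.
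\end{IEEEproof}

We also need the witnesses to be in general position. Fix an integer $L\geq1$. Two distinct witnesses $(a,b,c)$ and $(a',b',c')$ for the same blank \emph{collide} if
\[
k_1(a-a')+k_2(b-b')=0
\]
for some integers $k_1,k_2\in[-L,L]$ that are not both zero.

\begin{lemma}
\label{lem:collide}
If $1\leq s\leq(c_0/4)^2n$, then all but $O_L(t+\sqrt{ns})$ blanks have at least $s$ witnesses, no two of which collide.
\end{lemma}
\begin{IEEEproof}
Let $g=\lceil\max(t,4\sqrt{ns})\rceil$, so that $g\geq4s$. For all but $O(g)$ blanks, choose $g$ witnesses as in Lemma~\ref{lem:poor}. Distinct witnesses for the same blank have $a\neq a'$ and $b\neq b'$. They have $c=c'$ only when $(a',b')=(b,a)$.

We count the ordered colliding pairs of chosen witnesses with $c\neq c'$, over all blanks together. There are $O_L(1)$ choices of $(k_1,k_2)$, with both entries necessarily nonzero, and $O(gn)$ choices of $a-a'$. These determine $b-b'$, and then
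\[
c-c'=(a-a')+(b-b').
\]
The three differences are nonzero, so they determine both witnesses and the blank. Thus there are $O_L(gn)$ such pairs in total.

It follows that all but $O_L(ns/g)=O_L(\sqrt{ns})$ blanks have at most $g^2/(2s)$ such pairs. For these blanks, the collision graph on the $g$ chosen witnesses has average degree at most $1+g/(2s)$. By Tur\'an's theorem, it has an independent set of size at least $g/(2+g/(2s))\geq s$.
\end{IEEEproof}

\subsection{A chain of random Bohr sets}

An independent sample of density $p$ contains a given witness with probability about $p^3$. If instead the sample is a Bohr set and $x$ lies near it, then $a$ and $b$ being in the sample nearly forces $c$ to be. The probability rises to about $p^2$, and this is the source of the better exponent.

Fix $0<\delta<1/10$; implied constants may now depend on $\delta$. Fix integers $H\geq32^{1/\delta}$ and $K\geq4/\delta$. Let $G$ be the subgroup of $\R/\Z$ of order $HN^2$, and put $\Delta=[0,1/(4H)]$.

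By the Weierstrass theorem, there is a real trigonometric polynomial $\Phi$ on $(\R/\Z)^2$ such that $\Phi\leq1_{\Delta\times\Delta}$ and $\int\Phi\geq3/(64H^2)$. From now on, $L$ is a bound on the degree of $\Phi$ in each variable.

\begin{lemma}
\label{lem:step}
Let $\cT$ be a nonempty set of witnesses for a blank $x$, no two of which collide. Let $S$ be a translate of $\Delta\times\Delta$, and let $\theta\in G$ be uniformly random. With probability $1-O(1/|\cT|)$, at least $|\cT|/(32H^2)$ of the witnesses satisfy
\[
(\theta(a-x),\theta(b-x))\in S.
\]
\end{lemma}
\begin{IEEEproof}
Bound $1_S$ from below by a translate of $\Phi$, and sum over $\cT$. The constant term contributes at least $3|\cT|/(64H^2)$. Each of the $O(1)$ other terms is a bounded multiple of
\[
\sum_{(a,b,c)\in\cT}e^{2\pi i\theta(k_1(a-x)+k_2(b-x))}.
\]
The integers $k_1(a-x)+k_2(b-x)$ are distinct and have absolute value at most $2LN$, so they are distinct modulo $|G|$. Hence this sum has mean square $|\cT|$. By Chebyshev's inequality, the other terms together exceed $|\cT|/(64H^2)$ in absolute value with probability $O(1/|\cT|)$.
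\end{IEEEproof}

Put $s_j=(32H^2)^jn^\delta$, and let $R$ be the largest integer with $s_R\leq n^{1-\delta}$. Then $R=O(\log n)$, and the choice of $H$ gives
\begin{equation}
\label{eq:R}
32^R\leq n^{\delta/2},\qquad H^{-R}=O(n^{-1/2+5\delta/4}).
\end{equation}
Choose $\theta_1,\psi_1,\ldots,\theta_R,\psi_R\in G$ uniformly and independently, and put $h_i(x)=\theta_ix+\psi_i$. Say that $x$ \emph{violates} coordinate $i$ if $h_i(x)\notin[0,1/H)$.

Let $B_j$ be the set of $x\in[N]$ that violate at most $2K+1$ of the coordinates $1,\ldots,j$. Thus $[N]=B_0\supseteq B_1\supseteq\cdots\supseteq B_R$, and for each $x$,
\begin{equation}
\label{eq:size}
\Pr[x\in B_j]\leq(j+1)^{2K+1}H^{2K+1-j}.
\end{equation}
Allowing a few violations is what turns the weak estimate of Lemma~\ref{lem:step} into one that holds for almost all blanks at once.

\begin{lemma}
\label{lem:capture}
Let $1\leq j\leq R$, and let $\cT_0$ be a set of at least $s_j$ witnesses for a blank $x$, no two of which collide. The probability that $x\in B_{j-1}$ and fewer than $n^\delta$ of these witnesses lie in $B_j^3$ is at most $n^{-3}$.
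\end{lemma}
\begin{IEEEproof}
Condition on values $y_i=h_i(x)$, for $i\leq j$, such that $x\in B_{j-1}$. The $\theta_i$ remain uniform and independent. The position $x$ violates at most $2K+2$ of the first $j$ coordinates. Split these coordinates into two classes, each of size at most $K+1$.

For a witness $(a,b,c)$, write $\xi=\theta_i(a-x)$ and $\eta=\theta_i(b-x)$. Then $h_i$ takes the values
\[
y_i+\xi,\qquad y_i+\eta,\qquad y_i+\xi+\eta
\]
at $a$, $b$ and $c$. Define a translate $S_i$ of $\Delta\times\Delta$ as follows.
\begin{itemize}
\item If $y_i\in[0,1/(2H))$, let $S_i=\Delta\times\Delta$. If $y_i\in[1/(2H),1/H)$, let $S_i=(-\Delta)\times(-\Delta)$. In either case, if $(\xi,\eta)\in S_i$, then none of $a,b,c$ violates coordinate $i$.
\item If $i$ is in the first class, let $S_i=(\Delta-y_i)\times\Delta$. If $(\xi,\eta)\in S_i$, then only $b$ can violate coordinate $i$.
\item If $i$ is in the second class, let $S_i=\Delta\times(\Delta-y_i)$. If $(\xi,\eta)\in S_i$, then only $a$ can violate coordinate $i$.
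\end{itemize}

Now reveal $\theta_1,\ldots,\theta_j$ in turn. If at least a fraction $1/(32H^2)$ of the witnesses in $\cT_{i-1}$ have $(\xi,\eta)\in S_i$, let $\cT_i$ consist of those witnesses. Otherwise, say that step $i$ \emph{fails}, and put $\cT_i=\cT_{i-1}$.

We always have $|\cT_i|\geq n^\delta$. So by Lemma~\ref{lem:step}, each step fails with probability $O(n^{-\delta})$, whatever happened before. The probability of more than $K$ failures is therefore $O((Rn^{-\delta})^{K+1})$, which is at most $n^{-3}$. If there are at most $K$ failures, then every entry of every witness in $\cT_j$ violates at most $K+(K+1)$ of the first $j$ coordinates. So $\cT_j\subseteq B_j^3$.
\end{IEEEproof}

\subsection{The number of rulers}

Let $p$ be either $1$ or $1/\log n$. Let $W\subseteq[N]$ contain each position with probability $p$, independently of everything else. Put $A_j=A\cap B_j\cap W$.

Let $F$ be the set of blanks that, for some $j$ with $1\leq j\leq R$, lie in $B_{j-1}\cap W$ and are not excluded by $A_j$. Then
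\begin{equation}
\label{eq:decode}
A_{j-1}=\{x\in B_{j-1}\cap W:A_j\text{ does not exclude }x\}\setminus F.
\end{equation}
So, given the random choices, the pair $(A_R,F)$ determines $A_0=A\cap W$. It therefore also determines the set $T\supseteq A$ of all positions in $[N]$ not excluded by $A_0$.

\begin{lemma}
\label{lem:describe}
With probability at least $1/2$, we have both
\[
|A_R|+|F|=O(pt+n^{1/2+2\delta})
\]
and $|T\setminus A|=O(t+n^{1/2+\delta})$.
\end{lemma}
\begin{IEEEproof}
By Markov's inequality, it is enough to bound the expectations. Since $|A|=O(n)$, \eqref{eq:R} and~\eqref{eq:size} show that $A_R$ has expected size $O(n^{1/2+2\delta})$.

Let $Z_j$ be the set of exceptional blanks in Lemma~\ref{lem:collide} for $s=s_j$. It does not depend on the random choices. By~\eqref{eq:size}, the expected value of $\sum_j|Z_j\cap B_{j-1}\cap W|$ is
\[
O\Bigl(p\sum_{j=1}^Rj^{2K+1}H^{-j}\bigl(t+n^{(1+\delta)/2}32^{j/2}H^j\bigr)\Bigr).
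\]
By~\eqref{eq:R}, this is $O(pt+n^{1/2+\delta})$.

In a set of witnesses with no collisions, each dot occurs at most once in each of the three places. So any $n^\delta$ such witnesses include at least $n^\delta/7$ that are pairwise disjoint. The probability that none of these lies in $W^3$ is at most $\exp(-p^3n^\delta/7)\leq n^{-3}$.

Together with Lemma~\ref{lem:capture}, this shows that a blank outside $Z_j$ enters $F$ at level $j$ with probability at most $2n^{-3}$. Such blanks contribute at most $2RNn^{-3}=o(1)$ to the expected size of $F$. In the same way, a blank outside $Z_1$ lies in $T$ with probability at most $n^{-3}$. Finally, $|Z_1|=O(t+n^{1/2+\delta})$.
\end{IEEEproof}

A ruler in $[N]$ is \emph{maximal} if no larger ruler in $[N]$ contains it.

\begin{theorem}
\label{thm:line}
Let $\varepsilon>0$ and $N^{1/4+\varepsilon}\leq t\leq\sqrt N$. The number of maximal Golomb rulers in $[N]$ with at least $\sqrt N-t$ dots is at most $2^{O_\varepsilon(t)}$.
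\end{theorem}
\begin{IEEEproof}
If $t>c_0n$, this follows from the bound $2^{O(\sqrt N)}$ on the number of all rulers in $[N]$, proved in~\cite{KLRS}. Otherwise take $\delta=\min(\varepsilon/2,1/20)$ and $p=1/\log n$. Fix the random choices so that the conclusion of Lemma~\ref{lem:describe} holds for at least half of the rulers being counted. For these rulers $|A_R|+|F|=O(t/\log n)$, so there are only $2^{O(t)}$ possible sets $T$. Moreover, $|T\setminus A|\leq h$ for some fixed $h=O(t)$.

Given $T$, we use a standard search tree. If the current set is not a ruler, take its first nontrivial solution of $a+b=c+d$, and branch on which of the at most four entries to delete. Some entry lies outside $A$, so some branch deletes only blanks. After at most $h$ steps, this branch stops at a ruler containing $A$, which equals $A$ by maximality. The tree has at most $4^h$ leaves of depth at most $h$, and the theorem follows.
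\end{IEEEproof}

\begin{corollary}
\label{cor:rulers}
If $N^{1/4+\varepsilon}\leq t=o(\sqrt N)$, then the number of Golomb rulers in $[N]$ with at least $\sqrt N-t$ dots is at most
\[
\exp\bigl((1+o(1))\,t\log(\sqrt N/t)\bigr).
\]
\end{corollary}
\begin{IEEEproof}
Each such ruler is obtained from one of $2^{O(t)}$ maximal rulers. By~\cite{ET}, the maximal ruler has at most $n+O(\sqrt n)$ dots, so at most $t+O(\sqrt n)$ of them are deleted.
\end{IEEEproof}

A cyclic planar difference set of order $q$ gives a ruler with $q+1$ dots in $[q^2+q+1]$. So there are at most $\exp(q^{1/2+o(1)})$ such difference sets.

\section{Lower Bounds}
\label{sec:lower}

We use two published results. For each prime $q$, there is a set of $q+1$ residues modulo $q^2+q+1$ with distinct differences~\cite{Singer}. For large $x$, the interval $[x-x^{0.525},x]$ contains a prime~\cite{BHP}. Together they give a ruler in $[N]$ with at least $n-O(n^{0.525})$ dots. The first part of the next theorem uses the lifting idea of Saxton and Thomason~\cite{ST}.

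\begin{theorem}
\label{thm:sharp}
Let $n=\sqrt N$.
\begin{enumerate}
\item If $3n^{0.525}\leq t\leq n/4$, then the number of maximal rulers in $[N]$ with at least $n-t$ dots is $2^{\Theta(t)}$.
\item If $t/n^{0.525}\to\infty$ and $t=o(n)$, then the number of rulers in $[N]$ with at least $n-t$ dots is $\exp((1+o(1))\,t\log(n/t))$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
The upper bounds are Theorem~\ref{thm:line} and Corollary~\ref{cor:rulers}.

For the first lower bound, choose a prime $q$ with $n-t\leq q\leq n-t/2-1$. Put $M=q^2+q+1$ and $\ell=\lfloor tn/2\rfloor$, so that $\ell\leq M\leq N-\ell$. Some translate of a Singer set, represented in $[M]$, has at least $(q+1)\ell/M\geq t/2-1$ elements in $[\ell]$. Adding $M$ to any subset of these elements gives a ruler in $[N]$ with $q+1$ dots. A ruler contains at most one pair at distance $M$, so it contains at most two of the rulers just constructed. Hence there are at least $2^{t/2-2}$ maximal rulers of the required size.

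For the second, delete any $(1-o(1))t$ dots from a fixed ruler with $n-o(t)$ dots.
\end{IEEEproof}

When $N=q^2+q+1$ with $q$ prime, no estimate for prime gaps is needed, and the same proof gives the second statement whenever $N^{1/4+\varepsilon}\leq t=o(n)$.

Folding a ruler with $n-O(n^{0.525})$ dots gives a DDC of that size in an $n\times n$ square~\cite{Rob}, or in a Lee sphere of diameter $\sqrt2\,n+O(1)$~\cite{BEMP}. Counting its subsets gives the following.

\begin{corollary}
Fix $\varepsilon>0$, and let $n^{2/3}\log^{1/3}n\leq t\leq n^{1-\varepsilon}$. The number of DDCs with at least $n-t$ dots in an $n\times n$ square is $\exp(\Theta(t\log n))$. The same holds, up to translation, for the configurations $\oDD(m,r)$ with $m\geq n-t$, where $n=r/\sqrt2$.
\end{corollary}

\section{Algorithms}
\label{sec:alg}

Each description above can be decoded in polynomial time. So we can find all dense patterns by trying every short description and keeping the valid outputs.

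\begin{theorem}
\label{thm:alg}
\begin{enumerate}
\item There is a deterministic algorithm that lists all optimal Golomb rulers with $k$ dots in time $\exp(O(k^{0.525}\log k))$.
\item There is a randomized algorithm that runs in time $\exp(O(n^{2/3}\log^{4/3}n))$, outputs only Costas arrays of order $n$, and outputs all of them with probability at least $1-2^{-n}$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Let $q$ be the least prime with $q\geq k$, and put $N=q^2+q+1$. Every optimal ruler with $k$ dots has a translate $A\subseteq[N]$, and $k\geq\sqrt N-t$ for some $t=\Theta(k^{0.525})$. Apply Lemma~\ref{lem:describe} with $\delta=1/100$ and $p=1$, so that $W=[N]$ and $A_0=A$. For some choice of the $\theta_i$ and $\psi_i$, the ruler $A$ is recovered by~\eqref{eq:decode} from a pair $(A_R,F)$ with $O(t)$ elements. We try all $\exp(O(\log^2N))$ choices of the $\theta_i$ and $\psi_i$, and all $\exp(O(t\log N))$ such pairs. Among the decoded sets that are rulers with $k$ dots, we keep the shortest.

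For Costas arrays, draw the samples in the proof of Theorem~\ref{thm:plane}, and decode every description with at most $2E$ entries. Each Costas array is found with probability at least $1/2$. After $n^2$ independent repetitions, the probability that some array has been missed is at most $n!\,2^{-n^2}\leq2^{-n}$.
\end{IEEEproof}

The implied constants are large, so these algorithms are not intended to compete with existing searches at small orders.

\section{Conclusion}

Patterns that come close to the Erd\H{o}s--Tur\'an bound are subexponentially few, and they can be listed in subexponential time. Table~\ref{tab} summarizes the counts. In the ranges where the bounds are sharp, the subsets of a single algebraic pattern already account for the size of the exponent.

\begin{table}[ht]
\caption{Logarithm of the number of patterns with at least $n-t$ dots. The ranges of $t$ are given in the text.}
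\label{tab}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lcc}
\hline
&earlier bound&this paper\\
\hline
Costas arrays ($t=0$)&$O(n)$&$O(n^{2/3}\log^{4/3}n)$\\
$n\times n$ DDCs&$O(n)$&$\Theta(t\log n)$\\
maximal rulers in $[n^2]$&$O(n)$&$\Theta(t)$\\
rulers in $[n^2]$&$O(n)$&$(1+o(1))\,t\log(n/t)$\\
\hline
\end{tabular}
\end{table}

We have not decided whether the Euclidean bounds of~\cite{BEMP} can be met, or whether Costas arrays exist for all orders. Corollary~\ref{cor:classes} does restrict the first problem: no construction with a constant amount of freedom per dot can produce configurations within $o(r/\log r)$ of the bound. It would be very interesting to know whether $C(n)$ is bounded by a polynomial in $n$, as the known algebraic families are.

\begin{thebibliography}{99}

\bibitem{ET} P.~Erd\H{o}s and P.~Tur\'an, ``On a problem of Sidon in additive number theory, and on some related problems,'' \emph{J. London Math. Soc.}, vol.~16, pp.~212--215, 1941.

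\bibitem{COT} D.~Carter, K.~O'Bryant, and T.~Tao, ``On the diameter and distribution of Sidon sets,'' arXiv:2610.36207, 2026.

\bibitem{Singer} J.~Singer, ``A theorem in finite projective geometry and some applications to number theory,'' \emph{Trans. Amer. Math. Soc.}, vol.~43, pp.~377--385, 1938.

\bibitem{BEMP} S.~R. Blackburn, T.~Etzion, K.~M. Martin, and M.~B. Paterson, ``Two-dimensional patterns with distinct differences -- constructions, bounds, and maximal anticodes,'' \emph{IEEE Trans. Inform. Theory}, vol.~56, pp.~1216--1229, 2010.

\bibitem{Etz} T.~Etzion, ``Sequence folding, lattice tiling, and multidimensional coding,'' arXiv:0911.1745, 2009.

\bibitem{EM} S.~Eberhard and F.~Manners, ``The apparent structure of dense Sidon sets,'' \emph{Electron. J. Combin.}, vol.~30, no.~1, 2023.

\bibitem{GT} S.~W. Golomb and H.~Taylor, ``Constructions and properties of Costas arrays,'' \emph{Proc. IEEE}, vol.~72, pp.~1143--1163, 1984.

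\bibitem{Dra} K.~Drakakis, ``Open problems in Costas arrays,'' arXiv:1102.5727, 2011.

\bibitem{WCS} L.~Warnke, B.~Correll, Jr., and C.~N. Swanson, ``The density of Costas arrays decays exponentially,'' \emph{IEEE Trans. Inform. Theory}, vol.~69, pp.~575--581, 2023.

\bibitem{KW} D.~J. Kleitman and K.~J. Winston, ``On the number of graphs without 4-cycles,'' \emph{Discrete Math.}, vol.~41, pp.~167--172, 1982.

\bibitem{KLRS} Y.~Kohayakawa, S.~J. Lee, V.~R\"odl, and W.~Samotij, ``The number of Sidon sets and the maximum size of Sidon sets contained in a sparse random set of integers,'' \emph{Random Structures Algorithms}, vol.~46, pp.~1--25, 2015.

\bibitem{Lee} S.~J. Lee, ``On Sidon sets in a random set of vectors,'' arXiv:1405.4227, 2014.

\bibitem{Yang} T.~Yang, ``Hypergraph containers with deferred constraints,'' arXiv:2611.39808, 2026.

\bibitem{ST} D.~Saxton and A.~Thomason, ``Online containers for hypergraphs, with applications to linear equations,'' \emph{J. Combin. Theory Ser. B}, vol.~121, pp.~248--283, 2016.

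\bibitem{MP} C.~Meyer and P.~A. Papakonstantinou, ``On the complexity of constructing Golomb rulers,'' \emph{Discrete Appl. Math.}, vol.~157, pp.~738--748, 2009.

\bibitem{Ruz} I.~Z. Ruzsa, ``A small maximal Sidon set,'' \emph{Ramanujan J.}, vol.~2, pp.~55--58, 1998.

\bibitem{BDS} S.~Boyadzhiyska, S.~Das, and T.~Szab\'o, ``Enumerating extensions of mutually orthogonal Latin squares,'' arXiv:1910.02753, 2019.

\bibitem{Cil} J.~Cilleruelo, ``Gaps in dense Sidon sets,'' \emph{Integers}, vol.~0, paper A11, 2000.

\bibitem{BHP} R.~C. Baker, G.~Harman, and J.~Pintz, ``The difference between consecutive primes, II,'' \emph{Proc. London Math. Soc.}, vol.~83, pp.~532--562, 2001.

\bibitem{Rob} J.~P. Robinson, ``Golomb rectangles as folded rulers,'' \emph{IEEE Trans. Inform. Theory}, vol.~43, pp.~290--293, 1997.

\end{thebibliography}
\end{document}
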